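\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\arccot}{arccot}

\title{The Fractional Stefan Problem: Optimal Regularity\\ of General Two-Phase Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-phase Stefan problem with fractional diffusion,
\[
\partial_t h+(-\Delta)^s\Phi(h)=0\quad\text{in }\R^n\times(0,\infty),
\]
for bounded initial enthalpies of locally bounded variation, with mild growth of the variation at infinity. No symmetry or monotonicity is assumed. We prove that both terms of the equation belong to $L^p_{\loc}$ for every $p<1/s$ if $s\ge1/2$, and to $L^2_{\loc}$ if $s<1/2$. For $s\ge1/2$ the exponent $1/s$ cannot be raised, the worst case being the bounded selfsimilar solution. For data that are merely bounded, no $p>1$ is admissible. We also prove that at almost every time the nondegenerate part of the free boundaries is covered by countably many $C^1$ hypersurfaces, up to a set of smaller dimension. Both regularity results come from an estimate for De Giorgi's excess of the temperature, which we obtain from the dissipation of the total variation.
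\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The Problem}

The subject of this paper is the two-phase Fractional Stefan Problem
\begin{equation}\label{FSP}\tag{FSP}
\partial_t h+(-\Delta)^s u=0\quad\text{in }\R^n\times(0,\infty),\qquad u=\Phi(h),\qquad h(\cdot,0)=h_0 ,
\end{equation}
where $n\ge1$, $0<s<1$, and $(-\Delta)^s$ has symbol $|\xi|^{2s}$. The enthalpy $h$ and the temperature $u$ are related by
\[
\Phi(h)=(h-L)_+-h_-,\qquad h_\pm=\max\{\pm h,0\},
\]
and $L>0$ is the latent heat. The sets $\{u>0\}$, $\{u<0\}$ and $\{0<h<L\}$ are called the water, the ice and the mushy region. If $h_0\ge0$ we recover the one-phase problem. Our standing assumption on the data is
\begin{equation}\label{IC}\tag{IC}
h_0\in L^\infty(\R^n)\cap BV_{\loc}(\R^n),\qquad V_0:=\int_{\R^n}\varrho\,d|Dh_0|<\infty,
\end{equation}
with $\varrho(x)=(1+|x|^2)^{-(n+2s)/2}$. It covers step functions and all bounded Lipschitz functions.

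\smallskip
\noindent{\bf Historical perspective.} When $s=1$ the enthalpy jumps by $L$ across a moving front, as Neumann's selfsimilar solution already shows. Then $\partial_th$ is a measure with a singular part. Accordingly, the theory of strong solutions of B\'enilan and Gariepy \cite{BG}, used for the fractional porous medium equation in \cite{dP}, does not reach the Stefan nonlinearity. The fractional model goes back to Athanasopoulos and Caffarelli \cite{AC}, who proved that the temperature is continuous. For later work on continuity see \cite{ACM,KLP,Li}. The basic theory and the selfsimilar solutions are due to del Teso, Endal and V\'azquez \cite{DEV1,DEV2}.

\smallskip
\noindent{\bf Preliminaries of the problem.} For $n=1$ and $h_0=(L+P_1)\mathbf 1_{\{x\le0\}}$, $P_1>0$, the solution has the form
\begin{equation}\label{sss}
h(x,t)=H(xt^{-1/(2s)}),\qquad u(x,t)=U(xt^{-1/(2s)}),
\end{equation}
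and its free boundary corresponds to a point $\xi_0>0$. Llorca and V\'azquez \cite{LV} proved that $H$ is $C^{1,\alpha}$ for $s<1/2$ and is not Lipschitz for $s\ge1/2$. They asked for the exact behaviour at $\xi_0$ when $s\ge1/2$, and whether results of this kind hold for more general solutions.

We address the second question for two phases and in any dimension. In this setting fronts may advance, recede and collide, and the enthalpy may keep a jump at a stationary interface \cite{DEV2}. So $h$ cannot satisfy a H\"older estimate in general, and we measure regularity by the integrability of the two terms of the equation.

\subsection{Main Results}

\noindent{\bf Regularity of general solutions.}

\begin{thm}\label{main}
Let $h$ be the solution of \eqref{FSP} with data satisfying \eqref{IC}. Let $1<p\le2$ and $p<1/s$. Then $\partial_th=-(-\Delta)^su\in L^p_{\loc}(\R^n\times(0,\infty))$, and
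\[
\int_{t_1}^{t_2}\!\!\int_{B_R}|\partial_th|^p\,dx\,dt\le C\,(1+V_0)
\]
for all $R>0$ and $0<t_1<t_2$. The constant $C$ depends only on $n,s,p,R,t_1,t_2$ and $\|h_0\|_\infty$.
\end{thm}

\begin{cor}\label{cor}
For almost every $x$, the function $h(x,\cdot)$ is locally H\"older continuous in $(0,\infty)$ with exponent $1-1/p$. Moreover, let $E$ be the set of $x\in B_R$ with $h(x,t_1)\le0$ and $h(x,t_2)\ge L$. Then there is $c>0$, depending on $L$, $V_0$ and the same quantities as $C$, such that
\[
\big|\{0<h<L\}\cap(B_R\times(t_1,t_2))\big|\ge c\,|E|^{p/(p-1)} .
\]
\end{cor}

This bounds from below the thickness of the mushy region left by a moving front. For the two-phase selfsimilar solutions, a mushy region was proved to exist for $s=1/2$, and observed numerically for other $s$, in \cite{DEV2}.

\medskip
\noindent{\bf Regularity of the free boundaries.} For $\gamma>0$ we define the nondegenerate parts of the boundaries of the water and of the ice by
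\[
\Gamma^\pm_\gamma(t)=\Big\{x:\ u_\pm(x,t)=0,\ \ \liminf_{r\to0}\ r^{-\gamma}\fint_{B_r(x)}u_\pm(y,t)\,dy>0\Big\}.
\]

\begin{thm}\label{fb}
Assume \eqref{IC}. For almost every $t>0$ and every $\gamma\in(0,2s)$, each of the sets $\Gamma_\gamma^\pm(t)$ is contained in the union of
\begin{itemize}
\item[a)] countably many $C^1$ hypersurfaces with H\"older continuous normals, and
\item[b)] a set of Hausdorff dimension at most $n-1-(2s-\gamma)$, which is empty if this number is negative.
\end{itemize}
\end{thm}

For $s\ge1/2$ the range $\gamma<2s$ contains the growth rate of the selfsimilar front, given below. The theorem is a covering statement. It does not assert that the free boundary is smooth in a whole neighbourhood of a point.

\medskip
\noindent{\bf Optimality.} For $s\ge1/2$ the exponent in Theorem \ref{main} is exactly the one dictated by the selfsimilar solution, which we may regard as a planar solution in $\R^n$. We write $f\asymp g$ if $f/g$ lies between two positive constants, and $\arccot$ takes values in $(0,\pi)$.

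\begin{thm}\label{self}
Let $H$, $U$ be the profiles in \eqref{sss}.
\begin{itemize}
\item[a)] If $s>1/2$, then $U(\xi)\asymp(\xi_0-\xi)^s$ as $\xi\uparrow\xi_0$ and $-H'(\xi)\asymp(\xi-\xi_0)^{-s}$ as $\xi\downarrow\xi_0$. Hence $\partial_th\notin L^{1/s}_{\loc}$.
\item[b)] If $s=1/2$, then $\xi_0$ is the root of
\begin{equation}\label{neumann}
\frac1\pi\int_{\xi_0}^\infty\frac{\arccot\eta}{\eta}\,d\eta=\log\Big(1+\frac L{P_1}\Big),
\end{equation}
and
\begin{equation}\label{explicit}
-H'(\xi)=\frac{P_1}{\pi\,w(\xi)}\exp\Big(\frac1\pi\,\mathrm{p.v.}\!\int_{\xi_0}^\infty\frac{\arccot\eta}{\eta-\xi}\,d\eta\Big),
\end{equation}
where $w=1+\xi^2$ for $\xi<\xi_0$ and $w=\xi\sqrt{1+\xi^2}$ for $\xi>\xi_0$. Hence $|H'(\xi)|\asymp|\xi-\xi_0|^{-(\arccot\xi_0)/\pi}$ near $\xi_0$. Given $p>2$, we have $\partial_th\notin L^p_{\loc}$ if $L/P_1$ is large.
\end{itemize}
\end{thm}

In particular $U$ is not Lipschitz for any $s\ge1/2$, which answers the second open problem of \cite{LV}. Some regularity of the data is also needed in Theorem \ref{main}, even for positive times.

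\begin{thm}\label{rough}
For every $s\in(0,1)$ there is a bounded one-phase solution such that $\partial_th\notin L^p_{\loc}(\R\times(0,\infty))$ for every $p>1$.
\end{thm}

\noindent{\bf Method of proof.} De Giorgi's excess of a function $v$ in a ball $B$, and the associated maximal function, are
\[
\Exc(v,B)=|Dv|(B)-|Dv(B)|,\qquad \cE v(x)=\sup_{r>0}r^{-n-2s}\Exc(v,B_r(x)).
\]
The excess vanishes only if $v$ is a monotone function of one variable in $B$. Our starting point is that the flow dissipates the total variation of $h$ at a rate that controls the excess of $u$ at all scales:
\begin{equation}\label{key}
\int_0^T\!\!\int_{\R^n}\varrho(x)\,\cE[u(\cdot,t)](x)\,dx\,dt\le Ce^{CT}V_0,\qquad C=C(n,s).
\end{equation}
So in most small balls the temperature looks like a planar monotone front. When we pass from such a ball to balls smaller by a factor $\kappa$, the front meets a fraction $O(\kappa)$ of them, and the heat flux there grows at most by $O(\kappa^{-s})$. The $p$-th power of the flux is therefore summable over the scales if $sp<1$.

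\medskip
\noindent{\bf Structure of the work}

Section \ref{s2} collects notation and known results. In Section \ref{s3} we regularize the problem and prove \eqref{key}. Section \ref{s4} studies functions with small excess. Section \ref{s5} contains the main step, an estimate of the heat flux at a fixed time. Theorems \ref{main} and \ref{fb} are proved in Sections \ref{s6} and \ref{s7}, and the two optimality results in Section \ref{s8}.

\medskip
\noindent{\bf Comment on related results}

With one phase, the time integral of $u$ solves a parabolic obstacle problem \cite{CKKN}. For that problem there is a precise regularity theory when the obstacle is smooth \cite{CF,BFR,RT,FRS}. The exponents in Theorem \ref{self} agree with those at regular points in \cite{BFR,FRS}, and with the travelling waves of \cite{CF}. The reduction requires that the water never recede, so it is not available for two phases. We know of no earlier result on the regularity of the free boundaries of general two-phase solutions.

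The explicit remainder in the nonlocal Kato inequality plays a central role in the kinetic theory of \cite{AAO}; we use a vector version of it for $\nabla h$. The idea that a weak nonlocal interaction between regions of opposite monotonicity forces flatness appears, for stable nonlocal minimal surfaces, in the work of Cinti, Serra and Valdinoci \cite{CSV}.

\section{Notation and preliminaries}\label{s2}

We write $\Lambda=(-\Delta)^s$ and denote its kernel by $K(z)=c_{n,s}|z|^{-n-2s}$. The Hardy--Littlewood maximal operator is $\cM$, and $\bar v_r(x)=\fint_{B_r(x)}v$. If $Dv=\nu_v|Dv|$ is the polar decomposition, then
\begin{equation}\label{exc}
\Exc(v,B)=\min_{|e|=1}\int_B(1-e\cdot\nu_v)\,d|Dv|=\min_{|e|=1}\frac12\int_B|\nu_v-e|^2\,d|Dv| .
\end{equation}
Three properties follow. The excess increases with $B$. For open $B$ it is lower semicontinuous along sequences that are bounded in $BV(B)$ and converge in $L^1(B)$. Finally, if $v$ is continuous then $Dv_\pm=\pm\mathbf 1_{\{\pm v>0\}}Dv$ by the chain rule \cite{AFP}, so that
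\begin{equation}\label{trunc}
\cE v_\pm\le\cE v .
\end{equation}

A solution of \eqref{FSP} is always a bounded very weak solution, taken weakly-$*$ continuous in time. We use the following two results.

\begin{thm}[\cite{GMP,AC}; see {\cite[Section 3]{DEV2}}]\label{wp}
For every $h_0\in L^\infty(\R^n)$ there is a unique solution of \eqref{FSP}. Ordered data give ordered solutions, and $u$ is continuous in $\R^n\times(0,\infty)$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{DEV1}}]\label{dev}
The profile $H$ is continuous and nonincreasing, with limits $L+P_1$ at $-\infty$ and $0$ at $+\infty$. There is a unique $\xi_0$ with $H(\xi_0)=L$, and $\xi_0>0$. In $\R\setminus\{\xi_0\}$ the profile is $C^1$ and solves $-\frac1{2s}\xi H'+\Lambda U=0$ classically. Moreover, $H$ is smooth with $H'<0$ in $(\xi_0,\infty)$, and $U(\xi)=O((\xi_0-\xi)^s)$ as $\xi\uparrow\xi_0$.
\end{thm}

We also recall the standard barriers (see e.g.\ \cite{RS}). If $|e|=1$ and $d=(x\cdot e)_+$, then in $\{d>0\}$
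\begin{equation}\label{powers}
\Lambda d^s=0,\qquad \Lambda d^{\lambda}=-c_\lambda\, d^{\lambda-2s}\quad\text{with }c_\lambda>0\text{ for }s<\lambda<2s .
\end{equation}

\section{The regularized problem and the excess estimate}\label{s3}

For $0<\ve<1$ let $\Lambda_\ve$ be the bounded operator with kernel $K_\ve(z)=c_{n,s}\max\{|z|,\ve\}^{-n-2s}$. Let $\Phi_\ve$ and $h_{0,\ve}$ be mollifications of $\Phi$ and $h_0$ at scale $\ve$, so that $0\le\Phi_\ve'\le1$. The problem
\begin{equation}\label{Pe}\tag{$P_\ve$}
\partial_th+\Lambda_\ve u=0,\qquad u=\Phi_\ve(h),\qquad h(\cdot,0)=h_{0,\ve}
\end{equation}
is an ordinary differential equation in $C^1_b(\R^n)$. It has a global solution, and $|h|\le\|h_0\|_\infty$ by the maximum principle. As in \cite{BV}, we have
\begin{equation}\label{weight}
|\Lambda_\ve\varrho|\le C(n,s)\,\varrho .
\end{equation}
Indeed, use $|D^2\varrho|\le C\varrho$ for the jumps $|z|<1$ and $\varrho*\varrho\le C\varrho$ for the others.

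\begin{lem}\label{energy}
Let $T>0$ and $\eta\in C_c^\infty(\R^n\times(0,T))$. The solution of \eqref{Pe} satisfies
\[
\int_0^T\!\!\iint\varrho(x)|u(x,t)-u(y,t)|^2K_\ve(x-y)\,dy\,dx\,dt+\iint\eta^2(\partial_tu)^2\,dx\,dt\le C,
\]
with $C$ depending only on $n,s,T,\eta$ and $\|h_0\|_\infty$.
\end{lem}

\begin{proof}
For the first term, multiply the equation by $\varrho u$ and use \eqref{weight} together with
\[
2u\Lambda_\ve u=\Lambda_\ve u^2+\int|u(x)-u(y)|^2K_\ve(x-y)\,dy .
\]
For the second, write $\eta\Lambda_\ve u=\Lambda_\ve(\eta u)+f$, where
\[
f=-u\Lambda_\ve\eta+\int(\eta(x)-\eta(y))(u(x)-u(y))K_\ve(x-y)\,dy .
\]
By the first bound, $f$ is bounded in $L^2(\operatorname{supp}\eta)$. Since $u_t^2\le h_tu_t$ and $\iint(\eta u)_t\Lambda_\ve(\eta u)=0$,
\[
\iint\eta^2u_t^2\le-\iint\eta^2u_t\Lambda_\ve u=\iint\eta_tu\,\Lambda_\ve(\eta u)-\iint\eta u_tf\le C+C\|\eta u_t\|_2 .\qedhere
\]
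\end{proof}

\begin{lem}[Dissipation of the total variation]\label{diss}
Under \eqref{IC}, the solution of \eqref{Pe} satisfies
\[
\sup_{t\le T}\int\varrho|\nabla h|\,dx+\int_0^T\!\!\int\varrho(x)\sup_{r\ge\ve}\frac{\Exc(u(\cdot,t),B_r(x))}{r^{n+2s}}\,dx\,dt\le Ce^{CT}V_0 .
\]
\end{lem}

\begin{proof}
Let $e=\nabla h/|\nabla h|$ where $\nabla h\ne0$, and let $e$ be a fixed unit vector elsewhere. For each $x$ we have $\partial_t|\nabla h|=e\cdot\partial_t\nabla h$ for a.e.\ $t$. Since $\nabla u=\Phi_\ve'(h)\nabla h$, we also have $e(x)\cdot\nabla u(x)=|\nabla u(x)|$. Multiplying $\partial_t\nabla h=-\Lambda_\ve\nabla u$ by $e(x)$ therefore gives
\begin{equation}\label{kato}
\partial_t|\nabla h|+\Lambda_\ve|\nabla u|=-\int\big(|\nabla u(y)|-e(x)\cdot\nabla u(y)\big)K_\ve(x-y)\,dy .
\end{equation}
The integrand is nonnegative. For every $r\ge\ve$, restricting it to $B_r(x)$ and using \eqref{exc} shows that the integral is at least $c_{n,s}r^{-n-2s}\Exc(u,B_r(x))$. Multiply \eqref{kato} by $\varrho$, and use \eqref{weight}, the inequality $|\nabla u|\le|\nabla h|$ and Gronwall's lemma.
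\end{proof}

\begin{prop}\label{limit}
Let $h$ be the solution of \eqref{FSP}.
\begin{itemize}
\item[a)] Under \eqref{IC} we have $h\in C([0,\infty);L^1_{\loc})$ and $u(\cdot,t)\in BV_{\loc}$ for all $t$, and \eqref{key} holds.
\item[b)] For every bounded $h_0$, the bounds of Lemma \ref{energy} hold with $K$ in place of $K_\ve$.
\item[c)] If $h_0^k\to h_0$ weakly-$*$ in $L^\infty$, then for each $t>0$ the solutions satisfy $h^k(t)\to h(t)$ weakly-$*$ and $u^k(t)\to u(t)$ in $L^2_{\loc}$.
\end{itemize}
\end{prop}

\begin{proof}
Assume \eqref{IC}. The solutions of \eqref{Pe} are bounded in $L^\infty(0,T;BV_{\loc})$, and their time derivatives are bounded in $L^\infty(0,T;W^{-2,\infty})$. Hence a subsequence converges in $C([0,T];L^1_{\loc})$. The limit solves \eqref{FSP}, so it is $h$ by uniqueness. Lower semicontinuity and Fatou's lemma give (a), and also (b) for these data.

Next let $h_0^k\to h_0$ weakly-$*$, and suppose that the $h^k$ satisfy (b). Then $u^k$ is precompact in $C([t_1,t_2];L^2_{\loc})$ for all $0<t_1<t_2$. Along a subsequence $h^k$ converges weakly-$*$, and the two limits are related by $\Phi$ because $\Phi$ is monotone. The limit solves \eqref{FSP} with datum $h_0$, so it is $h$. The equation shows that $h^k(t)\to h(t)$ weakly-$*$ for every $t$. Applying this to mollified data proves (b) in general, and then (c) follows.
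\end{proof}

\section{Functions with small excess}\label{s4}

In this section $v\ge0$ is continuous and belongs to $BV_{\loc}$. We set
\[
\alpha(x,r)=\bar v_{5r}(x),\qquad m(x,r)=\min_{|y-x|\le3r}\bar v_r(y),\qquad \beta(x,r)=r^{1-n}\Exc(v,B_{5r}(x)),
\]
and we let $e(x,r)$ be a minimizer in \eqref{exc} for the ball $B_{5r}(x)$. Note that $m\le5^n\alpha$, and that
\begin{equation}\label{beta}
\beta(x,r)\le Cr^{1+2s}\,\cE v(y)\qquad\text{whenever }|y-x|\le r,
\end{equation}
because then $B_{5r}(x)\subset B_{6r}(y)$. The next lemma says that averages of $v$ increase in the direction $e(x,r)$, up to an error that is linear in the excess.

\begin{lem}\label{balls}
Let $0<\kappa<1$ and $e=e(x,r)$. Let $B_{\rho_0}(y_0)$ and $B_{\rho_1}(y_1)$ be contained in $B_{5r}(x)$, with $\rho_0,\rho_1\ge\kappa r$ and
\[
(y_1-y_0)\cdot e\ge|\rho_1-\rho_0|+\kappa r .
\]
Then $\bar v_{\rho_0}(y_0)\le\bar v_{\rho_1}(y_1)+\omega$, where $\omega=C(n)\,\kappa^{-n-2}\beta(x,r)$.
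\end{lem}

\begin{proof}
We may take $r=1$ and, by mollification, $v$ smooth. If $z\cdot e>0>z\cdot\xi$, then $|\xi/|\xi|-e|\ge z\cdot e/|z|$. Hence for all $\xi$
\[
(z\cdot\xi)_-\le\frac{2|z|^3}{(z\cdot e)^2}\,(|\xi|-e\cdot\xi).
\]
Interpolate linearly between the centres and between the radii. The balls $B_{\rho_\theta}(y_\theta)$, $0\le\theta\le1$, lie in $B_5(x)$, and
\[
\frac d{d\theta}\,\bar v_{\rho_\theta}(y_\theta)=\fint_{B_1}z(\zeta)\cdot\nabla v(y_\theta+\rho_\theta\zeta)\,d\zeta,\qquad z(\zeta)=y_1-y_0+(\rho_1-\rho_0)\zeta .
\]
Here $|z|\le15$, $z\cdot e\ge\kappa$ and $\rho_\theta\ge\kappa$. So the derivative is at least $-C\kappa^{-n-2}\beta$.
\end{proof}

\begin{cor}\label{child}
Let $\kappa\le1/6$ and $|x'-x|\le r/2$. Then
\[
m(x,r)\le m(x',\kappa r)+\omega,\qquad \alpha(x',\kappa r)\le5^n\alpha(x,r)+\omega,
\]
and $\bar v_{\kappa r}\le5^n\alpha(x,r)+\omega$ in $B_{2r}(x)$.
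\end{cor}

\begin{proof}
If $y$ attains $m(x',\kappa r)$, then $|y-x|\le r$; compare $B_r(y-2re)$ with $B_{\kappa r}(y)$. For the other two bounds, compare the given ball with the ball of radius $r$ whose centre is moved by $2re$.
\end{proof}

\section{The heat flux at a fixed time}\label{s5}

We shall apply the next result to $v=u_\pm(\cdot,t)$. The measure $\mu$ then controls the heat exchanged between that phase and its complement.

\begin{prop}\label{slice}
Let $1<p<\min\{1/s,\,1+1/(2s)\}$. There are $r_0\in(0,1/10)$ and $C$, depending only on $n,s,p$, with the following property. Let $v\in C(\R^n)\cap BV_{\loc}$ with $0\le v\le1$, let $0\le g\in L^p(\R^n)$, and assume that
\[
\mu:=g-\Lambda v\ge0\quad\text{in }\mathcal D'(B_1).
\]
Let $Q_0$ be a half-open cube of diameter $r_0$ centred at the origin, and let $Z=Q_0\cap\{v=0\}$. Then the restriction of $\mu$ to $Z$ is a function, and
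\[
\int_Z\mu^p\le C\big(1+\|g\|_p^p+D\big),\qquad D:=\int_{Q_0}\cE v .
\]
\end{prop}

We may assume $D<\infty$. Fix $\sigma\in(0,1)$ and $\vartheta>0$ so small that
\begin{equation}\label{param}
s(p+\sigma)<1,\qquad \tau:=1-2s(p-1)-(p+2)\vartheta>0 .
\end{equation}
We will choose a large integer $1/\kappa$, and then $r_0$ small in terms of $\kappa$. In the proof $C$ does not depend on $\kappa$, whereas $C_\kappa$ may depend on $\kappa$ and $r_0$.

\subsection{Three kinds of cubes}

Divide $Q_0$ into $\kappa^{-n}$ equal half-open cubes, its children, and iterate. The cubes of generation $j$ have diameter $r_j=\kappa^jr_0$. For a cube $Q$ with centre $x_Q$ and diameter $r=r_Q$, we write $\alpha(Q)$, $m(Q)$, $\beta(Q)$ for the quantities of Section \ref{s4} at $(x_Q,r)$. We also set
\[
a(Q)=r^{-2s}\alpha(Q),\qquad T(Q)=\int_{\R^n}\frac{v(y)\,dy}{(r+|y-x_Q|)^{n+2s}},\qquad G(Q)=\fint_{B_{5r}(x_Q)}g .
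\]
Sums over $P\supseteq Q$ run over $Q$ and its ancestors. We have
\begin{equation}\label{T}
\sum_{P\supseteq Q}a(P)\le C\,T(Q)\le C_\kappa\Big(1+\sum_{P\supseteq Q}a(P)\Big).
\end{equation}
The first inequality holds because $y\in B_{5r_P}(x_P)$ implies $r+|y-x_Q|\le7r_P$. For the second, if $|y-x_Q|\le4r_0$, take the smallest $P\supseteq Q$ with $|y-x_Q|\le4r_P$. Then $y\in B_{5r_P}(x_P)$ and $r+|y-x_Q|\ge\kappa r_P$.

We say that $Q$ is
\begin{itemize}
\item a \emph{rough} cube if $\beta(Q)\ge r^{2\vartheta}\alpha(Q)$;
\item a \emph{front} cube if it is not rough and $m(Q)\le r^{\vartheta}\alpha(Q)$;
\item an \emph{inner} cube if it is not rough and $m(Q)>r^{\vartheta}\alpha(Q)$.
\end{itemize}
We give these cubes the weights $b(Q)=r^{-\vartheta}a(Q)$, $b(Q)=a(Q)$ and $b(Q)=0$, respectively. Our aim is to bound $\cA=\sum_Qb(Q)\mathbf 1_Q$ in $L^p$.

Rough cubes contribute little. For them \eqref{beta} gives $a(Q)\le Cr^{1-2\vartheta}\inf_Q\cE v$. Since always $a(Q)\le r^{-2s}$, we get $b(Q)^p\le Cr^\tau\inf_Q\cE v$, and so
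\begin{equation}\label{roughsum}
\sum_{Q\text{ rough},\ r_Q=r_j}|Q|\,b(Q)^p\le Cr_j^{\tau}D .
\end{equation}

If $Q$ is not rough, then $\alpha(Q)>0$, and for small $r_0$ the error in Lemma \ref{balls} satisfies $\omega\le r^{3\vartheta/2}\alpha(Q)$. By Corollary \ref{child}, each child $Q'$ then obeys
\begin{equation}\label{step}
m(Q')\ge m(Q)-r^{3\vartheta/2}\alpha(Q),\qquad\alpha(Q')\le C\alpha(Q).
\end{equation}

\begin{lem}\label{inner}
\begin{itemize}
\item[a)] No child of an inner cube is a front cube.
\item[b)] Each point of $Z$ lies in infinitely many cubes that are not inner.
\item[c)] If $Q$ is not inner, then $T(Q)\le C_\kappa\big(1+\sum_{P\supseteq Q}b(P)\big)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q$ be inner and let $Q'$ be a child. By \eqref{step}, $m(Q')\ge(1-r^{\vartheta/2})m(Q)$. If $\kappa$ and $r_0$ are small, then
\[
(\kappa r)^\vartheta\alpha(Q')\le C\kappa^\vartheta r^\vartheta\alpha(Q)\le\tfrac12m(Q)<m(Q'),
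\]
which proves (a).

Take $r_0$ so small that $\prod_j(1-r_j^{\vartheta/2})\ge1/2$. Consider a chain $Q_1\supset Q_2\supset\dots$ of inner cubes of consecutive generations. If it is infinite and all its cubes contain $x$, then $v(x)=\lim m(Q_i)\ge m(Q_1)/2>0$ by continuity. This proves (b).

If the chain is followed by a cube $P$ that is not inner, then $P$ is rough by (a). For each $i$,
\[
\alpha(Q_i)\le r_{Q_i}^{-\vartheta}m(Q_i)\le2r_{Q_i}^{-\vartheta}m(P)\le Cr_P^{-\vartheta}\alpha(P),
\]
so that $\sum_ia(Q_i)\le Cb(P)$. If $Q$ is not inner, its inner ancestors split into such chains. Hence (c) follows from \eqref{T}.
\end{proof}

\subsection{The children of a front cube}

\begin{lem}\label{front}
Let $Q$ be a front cube.
\begin{itemize}
\item[a)] The front children $Q'$ with $\alpha(Q')\ge\kappa^{1/\sigma}\alpha(Q)$ have total volume at most $C\kappa|Q|$.
\item[b)] Every front child satisfies $T(Q')\le C\kappa^{-s}\big(T(Q)+\kappa^{-n}G(Q)\big)$.
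\end{itemize}
\end{lem}

\begin{proof}
Let $r=r_Q$ and $e=e(x_Q,r)$. By \eqref{step}, every front child satisfies
\begin{equation}\label{cold}
m(Q')\le Cr^\vartheta\alpha(Q).
\end{equation}

(a) Suppose that two such children satisfy $(x_{Q''}-x_{Q'})\cdot e\ge8\kappa r$. Apply Lemma \ref{balls} to $B_{5\kappa r}(x_{Q'})$ and to the ball that attains $m(Q'')$. We get
\[
\kappa^{1/\sigma}\alpha(Q)\le\alpha(Q')\le m(Q'')+\omega\le Cr^\vartheta\alpha(Q),
\]
which is false for small $r_0$. So all these children lie in a slab of width $C\kappa r$.

(b) Replace $v$ by $r^{-2s}v(x_Q+r\,\cdot)$ and $g$ by $g(x_Q+r\,\cdot)$. This leaves the values of $a$, $T$ and $G$ unchanged, and turns $Q$ into a cube of diameter $1$ centred at the origin. The letter $r$ keeps its original value. Set
\[
w=\bar v_\kappa,\qquad S_0=T(Q)+\kappa^{-n}G(Q).
\]
Let $y_*$ attain $m(Q')$, so that $|y_*-x_{Q'}|\le3\kappa$ and $|y_*|\le1$. Put $d(x)=((x-y_*)\cdot e+\kappa)_+$. Recall that $a(Q)\le CT(Q)$. By Corollary \ref{child}, Lemma \ref{balls} and \eqref{cold},
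\[
w\le CS_0\quad\text{in }B_2,\qquad w\le Cr^\vartheta S_0\quad\text{in }B_2\cap\{d=0\}.
\]
The function $W=w\mathbf 1_{B_2}$ is continuous in $B_2$. In $\mathcal D'(B_{3/2})$ it satisfies
\[
\Lambda W\le\bar g_\kappa+\int_{\R^n\setminus B_2}w(y)K(\cdot-y)\,dy\le CS_0 .
\]
Let $\Omega=B_{3/2}\cap\{d>0\}$, where $d<3$. By \eqref{powers}, in $\Omega$ we have
\[
\Lambda\min\{d,4\}^s=\int(d(y)^s-4^s)_+K(\cdot-y)\,dy\ge c(n,s)>0 .
\]
Fix a smooth $\psi\ge0$ that vanishes in $B_1$ and equals $1$ outside $B_{3/2}$. Choose a large constant $C_1$, and then a large $C_2$. The function
\[
C_1S_0\big(r^\vartheta+\psi+C_2\min\{d,4\}^s\big)
\]
lies above $W$ outside $\Omega$, and its fractional Laplacian exceeds that of $W$ in $\Omega$. By the comparison principle it lies above $W$ everywhere. Thus
\[
w(y)\le CS_0\big(r^\vartheta+(\kappa+|y-x_{Q'}|)^s\big)\qquad\text{in }B_1 .
\]
The weight $(\kappa+|y-x_{Q'}|)^{-n-2s}$ is comparable with its averages over balls of radius $\kappa$. Outside $B_1$ it is at most $C(1+|y|)^{-n-2s}$. Therefore
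\[
T(Q')\le C\int\frac{w(y)\,dy}{(\kappa+|y-x_{Q'}|)^{n+2s}}\le CS_0\big(\kappa^{-2s}r^\vartheta+\kappa^{-s}+1\big),
\]
and (b) follows for small $r_0$.
\end{proof}

\subsection{Summation over the scales}

A front cube may have $a(Q)$ much smaller than $T(Q)$, so we use a quantity that involves both. Set
\[
G^*(Q)=\max_{P\supseteq Q}G(P),\qquad S(Q)=T(Q)+\kappa^{-n}G^*(Q),\qquad\Psi(Q)=S(Q)^{p-\sigma}a(Q)^\sigma .
\]
Note that $G^*(Q)\le C\cM g$ on $Q$ and $\Psi\le CS^p$. Call a child $Q'$ of $Q$ a \emph{record} if $G(Q')>2G^*(Q)$. The values of $G$ on the records containing a given point grow geometrically. Hence
\begin{equation}\label{records}
\sum_{\text{records}}|Q'|\,G(Q')^p\le C\int(\cM g)^p\le C\|g\|_p^p .
\end{equation}

Let $Q'$ be a front cube with parent $Q$. By Lemma \ref{inner}(a), $Q$ is a rough cube or a front cube. If $Q$ is rough, we use the trivial bound $\Psi(Q')\le C_\kappa\Psi(Q)$.

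If $Q$ is a front cube, Lemma \ref{front}(b) gives
\[
S(Q')\le C\kappa^{-s}S(Q)+\kappa^{-n}G(Q')\,\mathbf 1_{\{Q'\text{ is a record}\}} .
\]
If the second term is the larger one, then $Q'$ is a record and $\Psi(Q')\le C_\kappa G(Q')^p$. Otherwise $S(Q')\le C\kappa^{-s}S(Q)$, and so
\[
\Psi(Q')\le C\kappa^{-s(p+\sigma)}\Big(\frac{\alpha(Q')}{\alpha(Q)}\Big)^\sigma\Psi(Q).
\]
The factor $(\alpha(Q')/\alpha(Q))^\sigma$ is bounded, by \eqref{step}. By Lemma \ref{front}(a) it is smaller than $\kappa$, except on children of total volume at most $C\kappa|Q|$. Summing over the front children of this last type, we obtain
\begin{equation}\label{half}
\sum|Q'|\Psi(Q')\le C\kappa^{1-s(p+\sigma)}|Q|\Psi(Q)\le\tfrac12|Q|\Psi(Q)
\end{equation}
if $\kappa$ is small, by \eqref{param}. This fixes $\kappa$, and then $r_0$. From now on we write $C$ for $C_\kappa$.

Let $X_J$ and $Y_J$ be the sums of $|Q|\Psi(Q)$ over the front cubes and over the rough cubes of generation at most $J$. Let $\cA_J$ be the corresponding partial sum of $\cA$. We have $\Psi(Q_0)\le C(1+\|g\|_p^p)$. Together with \eqref{records} and \eqref{half} this gives
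\[
X_J\le\tfrac12X_J+C\big(1+\|g\|_p^p+Y_J\big).
\]
On a rough cube of generation at most $J$, Lemma \ref{inner}(c) gives $S(Q)\le C(1+\cA_J+\cM g)$. We apply H\"older's inequality in each generation and use \eqref{roughsum}:
\[
Y_J\le C\,\|1+\cA_J+\cM g\|_{L^p(Q_0)}^{p-\sigma}\sum_j(r_j^\tau D)^{\sigma/p}.
\]

It remains to bound $\cA_J$ by $X_J$. By \eqref{roughsum}, the rough cubes contribute at most $CD^{1/p}$ to $\|\cA_J\|_p$. For the front cubes we use the inequality $(\sum_ix_i)^p\le p\sum_ix_i(\sum_{k\le i}x_k)^{p-1}$, the first bound in \eqref{T}, and $aT^{p-1}\le C\Psi$. This yields $\|\cA_J\|_p^p\le C(D+X_J)$. Combining the last three estimates with Young's inequality, we find
\[
\|\cA_J\|_p^p\le\tfrac12\|\cA_J\|_p^p+C\big(1+\|g\|_p^p+D\big).
\]
The function $\cA_J$ is bounded, so we may absorb the first term and let $J\to\infty$:
\begin{equation}\label{A}
\|\cA\|_p^p\le C\big(1+\|g\|_p^p+D\big).
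\end{equation}

\begin{proof}[Proof of Proposition \ref{slice}]
Let $F=1+\cA+\cM g$. Test $\mu\ge0$ with a smooth cutoff that equals $1$ on $Q$ and is supported in $B_{2r_Q}(x_Q)$. This gives $\mu(Q)\le C|Q|(T(Q)+G(Q))$. By Lemma \ref{inner}(c),
\[
\mu(Q)\le C\int_QF\qquad\text{if $Q$ is not inner.}
\]
Let $E\subset Z$ be compact and let $j\ge0$. Consider the cubes that meet $E$, are not inner, and have generation at least $j$. By Lemma \ref{inner}(b) they cover $E$, and the maximal ones are disjoint. Hence $\mu(E)$ is at most $C$ times the integral of $F$ over the points of $Q_0$ within distance $r_j$ of $E$. Letting $j\to\infty$ gives $\mu(E)\le C\int_EF$. So $\mu\le CF\,dx$ on $Z$, and \eqref{A} concludes the proof.
\end{proof}

\section{Optimal regularity of general solutions}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{wp} the set $\{u\ne0\}$ is open, and $h-u$ is locally constant on it. Thus $\Lambda u=-\partial_tu$ there. Testing with a countable family of functions, and using Proposition \ref{limit}, we see that for a.e.\ $t$
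\[
g:=|\partial_tu(\cdot,t)|\in L^2_{\loc},\qquad\cE[u(\cdot,t)]\in L^1_{\loc},\qquad\Lambda u=-\partial_tu\ \text{ in }\mathcal D'(\{u(\cdot,t)\ne0\}).
\]
We fix such a time and drop it from the notation.

\smallskip
\noindent\underline{\it Step 1}: $\Lambda u_\pm\le g$ in $\R^n$. Let $\zeta\in C^2(\R)$ be convex, with $0\le\zeta'\le1$ and $\zeta=0$ in a neighbourhood of $(-\infty,0]$. A subscript $\delta$ denotes mollification in $x$. On a given compact set, and for small $\delta$, we have $\Lambda u_\delta=-(\partial_tu)_\delta$ wherever $\zeta'(u_\delta)\ne0$, because $u$ is continuous. Hence
\[
\Lambda\zeta(u_\delta)\le\zeta'(u_\delta)\Lambda u_\delta\le g_\delta .
\]
Let $\delta\to0$ and then $\zeta\to(\cdot)_+$. The argument for $u_-$ is the same.

\smallskip
\noindent\underline{\it Step 2}: By Step 1, $\mu_\pm=g-\Lambda u_\pm$ are nonnegative measures, and $\Lambda u=\mu_--\mu_+$. On $\{u\ne0\}$ we have $|\Lambda u|=g$. On $\{u=0\}$, where both $u_+$ and $u_-$ vanish, we have $|\Lambda u|\le\mu_++\mu_-$.

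The conditions $p\le2$ and $p<1/s$ imply $p<1+1/(2s)$. Cover $B_R$ by finitely many cubes of diameter $r_0$. In each of them apply Proposition \ref{slice} to $u_\pm/(1+\|h_0\|_\infty)$, cutting $g$ off outside the concentric unit ball. In view of \eqref{trunc}, we find that $\Lambda u$ is a function and
\[
\int_{B_R}|\Lambda u|^p\le C\Big(1+\int_{B_{R+2}}|\partial_tu|^2+\int_{B_{R+2}}\cE u\Big).
\]
The right-hand side is integrable over $(t_1,t_2)$, by \eqref{key} and Proposition \ref{limit}(b). Since $\partial_th=-\Lambda u$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Fubini's theorem $h(x,\cdot)\in W^{1,p}_{\loc}(0,\infty)$ for a.e.\ $x$, which gives the first claim. Let $\mathcal Z$ be the mushy set in the statement. For a.e.\ $x\in E$ the function $h(x,\cdot)$ is absolutely continuous and crosses $(0,L)$. Hence
\[
L|E|\le\iint_{\mathcal Z}|\partial_th|\le\|\partial_th\|_{L^p(\mathcal Z)}|\mathcal Z|^{1-1/p}.\qedhere
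\]
\end{proof}

\section{Regularity of the free boundaries}\label{s7}

\begin{proof}[Proof of Theorem \ref{fb}]
Fix a time at which $\cE u\in L^1_{\loc}$, and let $v$ be $u_+$ or $u_-$. We use the notation of Section \ref{s4}.

\smallskip
\noindent\underline{\it Step 1}: The exceptional set. For $\gamma<\gamma'<2s$ let $\Sigma_{\gamma'}$ be the set of points where
\[
\limsup_{r\to0}\ r^{-(n-1-2s+\gamma')}\int_{B_r(x)}\cE v>0 .
\]
It is null for the Hausdorff measure of dimension $n-1-2s+\gamma'$, and it is empty if this number is not positive \cite[Section 2.4]{EG}. So $\Sigma=\bigcap_{\gamma'>\gamma}\Sigma_{\gamma'}$ is as in (b). By \eqref{beta}, $\beta(x,r)=o(r^{\gamma'})$ for $x\notin\Sigma_{\gamma'}$. Therefore $\Gamma^\pm_\gamma(t)\setminus\Sigma$ is a countable union of sets $E$ on which, for some $k$ and some $\gamma'>\gamma$,
\[
v(x)=0,\qquad\bar v_r(x)\ge r^\gamma/k,\qquad\beta(x,r)\le r^{\gamma'}\qquad\text{for all }r\le1/k .
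\]
We may assume that each $E$ has small diameter. Below, constants may depend on $k,\gamma,\gamma'$, and $r$ is small.

\smallskip
\noindent\underline{\it Step 2}: The normal. Let $x\in E$. Iterate Corollary \ref{child} with $\kappa=1/6$, and use that $m(x,r)\to v(x)=0$ as $r\to0$. This gives
\begin{equation}\label{msmall}
m(x,r)\le Cr^{\gamma'} .
\end{equation}
Thus $\bar v_r(x)-m(x,r)\ge cr^\gamma$, and Poincar\'e's inequality yields $|Dv|(B_{5r}(x))\ge cr^{n-1+\gamma}$.

Suppose that $y\in E$, $r/2\le r'\le r$ and $B_{5r'}(y)\subset B_{5r}(x)$. By \eqref{exc},
\[
|e(x,r)-e(y,r')|^2\,|Dv|(B_{5r'}(y))\le8\Exc(v,B_{5r}(x))\le8r^{n-1+\gamma'} .
\]
Hence $|e(x,r)-e(y,r')|\le Cr^{(\gamma'-\gamma)/2}$. It follows that $e(x,r)$ has a limit $e(x)$ as $r\to0$, and that on $E$
\begin{equation}\label{normal}
|e(x,r)-e(x)|\le Cr^{(\gamma'-\gamma)/2},\qquad|e(x)-e(y)|\le C|x-y|^{(\gamma'-\gamma)/2}.
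\end{equation}

\smallskip
\noindent\underline{\it Step 3}: Flatness. Fix $\lambda>0$ with $\lambda(n+2+\gamma)<\gamma'-\gamma$. Let $x,y\in E$ be distinct, and put $r=|x-y|$ and $\kappa=r^\lambda$. We claim that $|(y-x)\cdot e(x,r)|<4\kappa r$.

If not, call the two points $x_-$ and $x_+$, so that $(x_+-x_-)\cdot e(x,r)\ge4\kappa r$. Apply Lemma \ref{balls} to $B_{\kappa r}(x_-)$ and to the ball that attains $m(x_+,\kappa r)$. By \eqref{msmall},
\[
(\kappa r)^\gamma/k\le\bar v_{\kappa r}(x_-)\le m(x_+,\kappa r)+C\kappa^{-n-2}r^{\gamma'}\le C\kappa^{-n-2}r^{\gamma'} .
\]
This is false for small $r$, and the claim is proved.

Together with \eqref{normal}, the claim gives
\[
|(y-x)\cdot e(x)|\le C|x-y|^{1+\lambda},\qquad|e(x)-e(y)|\le C|x-y|^\lambda\qquad\text{on }E .
\]
By Whitney's extension theorem \cite[Chapter VI]{St} there is $f\in C^{1,\lambda}(\R^n)$ with $f=0$ and $\nabla f=e$ on $E$. So $E$ lies in the $C^{1,\lambda}$ hypersurface $\{f=0,\ \nabla f\ne0\}$.
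\end{proof}

\section{Optimality}\label{s8}

\subsection{The selfsimilar solution}

\begin{proof}[Proof of Theorem \ref{self}]
We use Theorem \ref{dev} and the identity $\partial_th=-\xi H'(\xi)/(2st)$.

(a) Let $d=(\xi_0-\xi)_+$. Since $s>1/2$, we can choose $\lambda$ with $s<\lambda<3s-1$. Put $V=\min\{d,1\}^s+\min\{d,1\}^\lambda$. By \eqref{powers}, for small $\delta$ and $0<d<\delta$,
\[
-\frac1{2s}\xi V'+\Lambda V\le Cd^{s-1}+C-c_\lambda d^{\lambda-2s}<0 .
\]
Choose $c>0$ with $cV\le U$ in $\{d\ge\delta\}$. Then $cV-U$ has no positive maximum in $\{0<d<\delta\}$, so $U\ge cV$ everywhere. Together with the upper bound in Theorem \ref{dev}, this gives $U\asymp d^s$. For $\xi\downarrow\xi_0$ it follows that
\[
-H'(\xi)=\frac{2s}\xi\int U(\eta)K(\xi-\eta)\,d\eta\asymp(\xi-\xi_0)^{-s}.
\]

(b) The functions $f=-U'$ and $\varphi=-H'$ are nonnegative, with integrals $P_1$ and $L+P_1$. The profile equation says that $\xi\varphi$ is the Hilbert transform of $f$. Hence
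\[
F(z)=\frac1\pi\int\frac{f(\eta)}{z-\eta}\,d\eta,\qquad\operatorname{Im}z>0,
\]
has boundary values $\xi\varphi-if$. These equal $(\xi-i)\varphi$ for $\xi<\xi_0$ and $\xi\varphi$ for $\xi>\xi_0$. They are nonzero a.e., since $F$ takes values in the lower half-plane.

So $\arg[(z+i)F(z)]$ is a bounded harmonic function with boundary values $\mathbf 1_{\{\xi>\xi_0\}}\arccot\xi$. Since $iyF(iy)\to P_1/\pi$ as $y\to\infty$, we conclude that
\[
F(z)=\frac{P_1}{\pi(z+i)}\,e^{J(z)},\qquad J(z)=\frac1\pi\int_{\xi_0}^\infty\frac{\arccot\eta}{\eta-z}\,d\eta .
\]
Taking moduli on the real line gives \eqref{explicit}. The behaviour at $\xi_0$ follows from
\[
\operatorname{Re}J(\xi)=-\frac{\arccot\xi_0}\pi\log|\xi-\xi_0|+O(1).
\]
The function $F(z)/z$ is $O(|z|^{-2})$ at infinity and has an integrable singularity at $\xi_0$. Cauchy's theorem then gives $\mathrm{p.v.}\int F(\xi)\xi^{-1}d\xi=i\pi F(0)$. The real part of this identity is $L+P_1=P_1e^{J(0)}$, which is \eqref{neumann}. In particular $\xi_0\to0$ and $(\arccot\xi_0)/\pi\to1/2$ as $L/P_1\to\infty$.
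\end{proof}

\subsection{Data that are merely bounded}

The example consists of grains of ice of infinitely many different sizes. The classes of grains melt one after another, from the finest to the coarsest. For a short time each class absorbs the heat received by all the space around it.

\begin{proof}[Proof of Theorem \ref{rough}]
Let $h^*$ be the solution \eqref{sss} and let $I=[1,2]$. By Theorem \ref{dev} there is $t^*>0$ such that $h^*\le L/2$ and $\partial_th^*>0$ on $I\times(0,t^*]$. Then $\partial_th^*\ge c>0$ on $I\times[t^*/2,t^*]$. For $j\ge0$ put
\[
t_j=\frac{t^*}2\Big(1+\frac1{\log(j+e)}\Big),\qquad\delta_j=t_j-t_{j+1}\asymp\frac1{(j+2)\log^2(j+2)} .
\]
Let $X=\{f\in L^\infty(I):0\le f\le L\}$ with the weak-$*$ topology, a compact metrizable space. Denote by $h[f]$ the solution with datum $h^*(\cdot,0)+f\mathbf 1_I$.

We construct finite unions of intervals $I=A_0\supset A_1\supset\dots$, and we put $f_j=(L-h^*(\cdot,t_j))\mathbf 1_{A_j}$. For $t\le t_j$ we have $\Phi(h^*+f_j)=\Phi(h^*)$. By uniqueness,
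\begin{equation}\label{add}
h[f_j]=h^*+f_j\qquad\text{for }t\le t_j .
\end{equation}
We also construct open sets $O_j\ni f_j$ of $X$ with $\overline{O_{j+1}}\subset O_j$, starting from $O_0=\{\int f>L/4\}$. In particular $|A_j|>1/4$.

Given $A_j$ and $O_j$, choose finite unions of intervals $A^k\subset A_j$ such that
\[
\mathbf 1_{A^k}\to\frac{L-h^*(\cdot,t_j)}{L-h^*(\cdot,t_{j+1})}\,\mathbf 1_{A_j}\qquad\text{weakly-}*\text{ as }k\to\infty .
\]
Then $f^k=(L-h^*(\cdot,t_{j+1}))\mathbf 1_{A^k}\to f_j$ in $X$. The sets $N^k=A_j\setminus A^k$ satisfy $|N^k|\ge c\delta_j$ for large $k$, with $c>0$ independent of $j$. As in \eqref{add},
\[
h[f^k](\cdot,t_{j+1})=h^*(\cdot,t_{j+1})\le L/2\qquad\text{on }N^k .
\]
On the other hand, by \eqref{add} and Proposition \ref{limit}, the functions $h[f^k](\cdot,t_j)-L$ tend weakly to $0$ on $A_j$, and their positive parts tend to $0$ in $L^2(A_j)$. Hence they tend to $0$ in $L^1(A_j)$.

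Fix $k$ large, and let $A_{j+1}=A^k$ and $N_j=N^k$. Then $f=f_{j+1}$ belongs to $O_j$ and satisfies
\begin{equation}\label{gain}
\int_{N_j}\big(h[f](x,t_j)-h[f](x,t_{j+1})\big)\,dx>\frac L4\,|N_j| .
\end{equation}
By Proposition \ref{limit}(c) this is an open condition on $f$. We choose $O_{j+1}$ so small that it holds throughout $O_{j+1}$.

By compactness there is $f\in\bigcap_jO_j$, and it satisfies \eqref{gain} for all $j$. Suppose that $\partial_th[f]\in L^p(I\times(t^*/2,t^*))$ for some $p>1$. Then H\"older's inequality gives
\[
\iint|\partial_th[f]|^p\ge\Big(\frac L4\Big)^p\sum_j|N_j|\,\delta_j^{1-p}\ge c\sum_j\delta_j^{2-p}=\infty,
\]
a contradiction.
\end{proof}

\section{Open problems}

The following questions are not settled by our arguments.

\begin{enumerate}
\item For $s>1/2$ the selfsimilar solution has $\partial_th$ in the weak space $L^{1/s,\infty}_{\loc}$. Does this endpoint estimate hold for all data satisfying \eqref{IC}?

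\item For $s<1/2$ we do not claim that $p=2$ is optimal. Proposition \ref{slice} allows every $p<1+1/(2s)$, and the restriction $p\le2$ comes only from the bound for $\partial_tu$.

\item For smooth data, are the two free boundaries smooth near almost every point of $\Gamma^\pm_\gamma(t)$? What happens at receding fronts, where the temperature is expected to vanish too fast for Theorem \ref{fb} to apply?
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AAO} N. Alibaud, B. Andreianov, A. Ou\'edraogo, Nonlocal dissipation measure and $L^1$ kinetic theory for fractional conservation laws, arXiv:1910.09320.
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford, 2000.
\bibitem{AC} I. Athanasopoulos, L. Caffarelli, Continuity of the temperature in boundary heat control problems, Adv. Math. 224 (2010).
\bibitem{ACM} I. Athanasopoulos, L. Caffarelli, E. Milakis, The two-phase Stefan problem with anomalous diffusion, Adv. Math. 406 (2022).
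\bibitem{BFR} B. Barrios, A. Figalli, X. Ros-Oton, Free boundary regularity in the parabolic fractional obstacle problem, Comm. Pure Appl. Math. 71 (2018).
\bibitem{BG} P. B\'enilan, R. Gariepy, Strong solutions in $L^1$ of degenerate parabolic equations, J. Differential Equations 119 (1995).
\bibitem{BV} M. Bonforte, J. L. V\'azquez, Quantitative local and global a priori estimates for fractional nonlinear diffusion equations, Adv. Math. 250 (2014).
\bibitem{CF} L. Caffarelli, A. Figalli, Regularity of solutions to the parabolic fractional obstacle problem, J. Reine Angew. Math. 680 (2013).
\bibitem{CKKN} R. Chu, I. Kim, Y.-H. Kim, K. Nam, The nonlocal Stefan problem via a martingale transport, arXiv:2310.04640.
\bibitem{CSV} E. Cinti, J. Serra, E. Valdinoci, Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces, J. Differential Geom. 112 (2019).
\bibitem{dP} A. de Pablo, F. Quir\'os, A. Rodr\'iguez, J. L. V\'azquez, A general fractional porous medium equation, Comm. Pure Appl. Math. 65 (2012).
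\bibitem{DEV1} F. del Teso, J. Endal, J. L. V\'azquez, The one-phase fractional Stefan problem, Math. Models Methods Appl. Sci. 31 (2021).
\bibitem{DEV2} F. del Teso, J. Endal, J. L. V\'azquez, On the two-phase fractional Stefan problem, Adv. Nonlinear Stud. 20 (2020).
\bibitem{EG} L. C. Evans, R. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.
\bibitem{FRS} A. Figalli, X. Ros-Oton, J. Serra, Regularity theory for nonlocal obstacle problems with critical and subcritical scaling, arXiv:2306.16008.
\bibitem{GMP} G. Grillo, M. Muratori, F. Punzo, Uniqueness of very weak solutions for a fractional filtration equation, Adv. Math. 365 (2020).
\bibitem{KLP} K. Kim, H.-S. Lee, H. Prasad, Logarithmic continuity for the nonlocal degenerate two-phase Stefan problem, arXiv:2504.17383.
\bibitem{Li} Z. Li, Continuity of solutions to nonlocal nonlinear diffusion equations, arXiv:2611.11235.
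\bibitem{LV} M. Llorca, J. L. V\'azquez, The fractional Stefan problem: global regularity of the bounded selfsimilar solution, arXiv:2512.17725.
\bibitem{RS} X. Ros-Oton, J. Serra, Boundary regularity for fully nonlinear integro-differential equations, Duke Math. J. 165 (2016).
\bibitem{RT} X. Ros-Oton, C. Torres-Latorre, Optimal regularity for supercritical parabolic obstacle problems, Comm. Pure Appl. Math. 77 (2024).
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton, 1970.
\end{thebibliography}

\end{document}
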